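\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\tm}{\widetilde{\mathfrak{m}}}
\newcommand{\gn}{\mathfrak{n}}
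\newcommand{\sS}{\mathsf{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Dcris}{D_{\mathrm{crys}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{The local ring of the Siegel eigenvariety at a Saito--Kurokawa point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in \mathrm{S}_{2k-2}(\Gamma_0(N))$ be a newform of sign $-1$, ordinary at an odd prime $p\nmid N$, and let $s$ be the dimension of its central Bloch--Kato Selmer group. We prove that the paramodular Siegel eigenvariety is Cohen--Macaulay at the semi-ordinary Saito--Kurokawa lift of $f$, and that its tangent space there has dimension exactly $1+s(s+1)/2$. The point is therefore smooth if and only if $s=1$. The weight map is \'etale there if and only if $s=1$ and the $p$-adic height pairing is non-zero. No further hypothesis is needed for $k\geq 3$; for $k=2$ we assume that one non-critical Selmer group vanishes. Berger and Betina had obtained the upper bound $1+s^2$ under additional assumptions.
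\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. At a point of an eigenvariety whose Galois representation is reducible, the families through the point produce extensions between the constituents. This bounds the tangent space from above in terms of Selmer groups, as in the work of Bella\"{\i}che--Chenevier \cite{BC} for unitary groups and of Berger--Betina \cite{BB} for $\mathrm{GSp}_4$. A matching lower bound requires one to show that every Selmer class comes from automorphic forms. We prove such a bound at the Saito--Kurokawa points considered in \cite{BB}, and so compute their tangent spaces.

We first fix the setting. Let $k\geq2$, let $N\geq 1$ be prime to $p$, and let $f\in \mathrm{S}_{2k-2}(\Gamma_0(N))$ be a newform which is ordinary at $p$ and whose functional equation has sign $-1$. Let $\alpha$ be the unit root of its Hecke polynomial at $p$. The Saito--Kurokawa lift of $f$ is a cusp form of weight $(k,k)$ for the paramodular group $K(N)$. Its $p$-stabilization with $U_0=\alpha$ and $U_1=p\alpha$, in the normalization of \cite{BB}, is a point $\pi_\alpha$ of the reduced cuspidal eigenvariety $\cE$ of tame level $K(N)$ of Andreatta--Iovita--Pilloni \cite{AIP}. The space $\cE$ is equidimensional of dimension $2$ and has a weight map $\kappa:\cE\to\mathcal W$. Write $\cT$ for its local ring at $\pi_\alpha$, $\mathfrak t_{\pi_\alpha}$ for the tangent space, and $\mathfrak t^0_{\pi_\alpha}$ for the tangent space of the fibre of $\kappa$.

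Let $V=\rho_f(k-1)$ be the self-dual twist of the Galois representation of $f$, with coefficients in a $p$-adic field $L$. Let $V^+\subset V$ be the ordinary line at $p$ and $V^-=V/V^+$. Put
\[ s=\dim \rH^1_f(\Q,V), \]
and let $\hgt$ be Nekov\'a\v r's cyclotomic $p$-adic height pairing on $\rH^1_f(\Q,V)$ attached to $V^+$ \cite{Ne1}. We make one assumption, which is empty for $k\geq3$.

\begin{itemize}
\item[$\bullet$] $(\mathbf{Sel})$ If $k=2$, the map $\rH^1(\Q,V(-1))\to \rH^1(\Q_p,V^-(-1))$ is injective on classes unramified outside $p$.
\end{itemize}

\begin{thm}[see \S\ref{sec:final}]\label{main}
Assume $(\mathbf{Sel})$.
\begin{enumerate}
\item One has $\dim\mathfrak t_{\pi_\alpha}=1+\frac{s(s+1)}2$.
\item One has $\dim\mathfrak t^0_{\pi_\alpha}=\frac{s(s+1)}2$ if $\hgt$ is identically zero, and $\dim\mathfrak t^0_{\pi_\alpha}=\frac{s(s+1)}2-1$ otherwise.
\item The ring $\cT$ is Cohen--Macaulay and $\kappa$ is flat at $\pi_\alpha$. The completion $\widehat\cT$ is the ring of invariants of $x\mapsto -x$ in
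\[ L[[t,x_1,\dots,x_s]]/(R_1,\dots,R_s), \]
where $t$ is the parallel weight variable and the $R_i$ are odd in $x$ and lie in $t\cdot(x)+(x)^3$. The locus in $\Spec\cT$ where the Galois pseudo-character is reducible is the smooth curve $x=0$, and its ideal needs exactly $s(s+1)/2$ generators.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Assume $(\mathbf{Sel})$. The eigenvariety $\cE$ is smooth at $\pi_\alpha$ if and only if $s=1$. The weight map is \'etale at $\pi_\alpha$ if and only if $s=1$ and $\hgt\neq0$.
\end{cor}

In particular the local ring of $\cE$ determines the Selmer rank. The corollary also translates, at these points, the question of \cite[\S8]{AIP} on the ramification of $\kappa$ into arithmetic terms.

\begin{rem}
We do not know how to remove $(\mathbf{Sel})$ when $k=2$. It follows from the non-vanishing of the non-critical $p$-adic $L$-value assumed in \cite[Theorem 1.2(ii)]{BB}; see \cite[\S5.1]{BB}. Like \cite{BB}, we use Arthur's classification for $\mathrm{GSp}_4$; see \cite{GT} for its status.
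\end{rem}

\subsection{Sketch of the proof of Theorem \ref{main}}

The local ring of a family through $\pi_\alpha$ has a double cover which carries a true symplectic representation. In \S\ref{sec:gma} we show that for $\cE$ the maximal ideal of this cover is generated by $t$ and by $s$ odd elements $x_1,\dots,x_s$. This gives the upper bound in (i).

For the lower bound we allow ramification at Taylor--Wiles primes, which adds $r=s(s-1)/2$ variables $\tau_1,\dots,\tau_r$. The Frobenius elements of these primes are chosen to differ by commutators. The global reciprocity law then forces equations with leading term $\mathcal A(\tau)x=0$, where $\mathcal A(\tau)$ is the \emph{generic} alternating matrix of size $s$ (\S\ref{sec:HU}). Since $s$ is odd, these equations define a Cohen--Macaulay domain, by a theorem of Huneke and Ulrich. Counting $t$, it has dimension $r+2$. So a family of dimension $r+2$ can satisfy no further equation.

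In \S\ref{sec:patch} we construct such a family, by patching $p$-adic forms on a definite unitary group in four variables and descending to $\Q$. The patching takes place in characteristic zero and needs no hypothesis on $\bar\rho_f$. In \S\ref{sec:final} we identify the locus $\tau=0$ with $\cE$, and we relate the differential of the weight $k_1-k_2$ to the height pairing.

\subsection{Relationship to other results in the literature}

Skinner and Urban \cite{SU} deformed $\pi_\alpha$ to prove $s\geq1$. Berger and Betina \cite[Theorem 1.2]{BB} proved $\dim\mathfrak t_{\pi_\alpha}\leq1+s^2$ and $\dim \mathfrak t^0_{\pi_\alpha}\leq s^2$, hence smoothness when $s=1$. They assume that $k$ is even, that $N$ is squarefree with all local signs $+1$, and that the adjoint Selmer group of $f$ vanishes. The last condition is now a theorem of Newton--Thorne and Thorne \cite{NT,Th}. The first steps of \S\ref{sec:gma} follow \cite{BB}.

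Bella\"{\i}che and Chenevier \cite[Chapter 9]{BC} obtained a quadratic upper bound at non-tempered points of unitary eigenvarieties, and asked whether the whole Selmer group arises from the eigenvariety. Manji, Th{\o}gersen and Wu \cite{MTW} recently proved the upper bound $s(s+1)$ on a one-dimensional parabolic eigenvariety, for a different refinement of the Saito--Kurokawa lift. Clare-Hunt \cite{CH} proved rigidity results for non-cuspidal lifts. These works do not bound the tangent space from below in terms of $s$.

Patched eigenvarieties are due to Breuil--Hellmann--Schraen \cite{BHS}, under residual hypotheses that fail here. We use ultrapatching in the manner of Scholze, Pan and Newton--Thorne \cite{Sch,Pa,NT}. The use of parahoric level and of a resultant, in \eqref{eq:res} below, comes from \cite{Th}. Controlling a pairing on a Selmer group by Frobenius elements in a two-step nilpotent extension is an idea familiar from governing fields, as in \cite{Sm}.

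\subsection*{Notation and some remarks}
\begin{enumerate}
\item The field $L$, with ring of integers $\cO$, is enlarged when convenient, and all rigid spaces are taken over $L$. We write $L[\varepsilon]$ for the dual numbers.
\item Frobenius elements are geometric. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. We write $G_\ell\supset I_\ell$ for decomposition and inertia groups, and $\mathrm{nr}(a)$ for the unramified character of $G_p$ with Frobenius value $a$. Thus $V^+=\mathrm{nr}(\alpha)\epsilon^{k-1}$.
\item Global classes in $\rH^1_f$ are crystalline at $p$ and unramified elsewhere.
\item We write $\langle\ ,\ \rangle:V\times V\to L(1)$ for the alternating form. The formula $[X,vw]=\langle Xv,w\rangle$ defines a perfect pairing $\ad^0V\times\Sym^2V\to L(1)$.
\item If $T$ is a pseudo-character on a rigid space, $\rho_y$ is the semisimple representation at a point $y$. Irreducible always means absolutely irreducible.
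\item We fix a non-principal ultrafilter on the positive integers. The words ``almost all $n$'', ultraproducts and limits in $n$ refer to it.
\item The assumption $(\mathbf{Sel})$ is in force throughout.
\end{enumerate}

\section{Some properties of the Galois cohomology of $V$}\label{sec:coh}

\subsection{Selmer groups}

Choose distinct primes $D_1,D_2\equiv-1 \pmod{8Np}$ and put $E=\Q(\sqrt{-D_1},\sqrt{-D_2})$. The primes dividing $Np$ split completely in $E$, and $E$ is unramified at all finite places over its real subfield $E^+$. Let $S$ consist of the primes dividing $NpD_1D_2$ and one more prime $\ell_0$ split in $E$. Let $G_S$ be the Galois group over $\Q$ of the maximal extension unramified outside $S\cup\{\infty\}$. For $j=0,-1$ put
\[ \Sel(V(j))=\ker\big(\rH^1(G_S,V(j))\to\rH^1(G_p,V^-(j))\big). \]

If $f$ has complex multiplication, its CM field is ramified at a prime dividing $N$, so it is not contained in $E(\mu_{p^\infty})$. In all cases the description of the image of $\rho_f$ in \cite{Ri} gives the following. The image of $G_S$ in $\GL(V)$ contains a non-trivial homothety. The group $G_{E(\mu_{p^\infty})}$ acts irreducibly on $V$, and it contains an element $\phi$ with eigenvalues $\lambda,\lambda^{-1}$, where $\lambda\neq\pm1$. We fix $\phi$, and let $\sd\in\ad^0V$ act by $\pm1$ on its $\lambda^{\pm1}$-eigenline.

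\begin{lemma}\label{coh}\
\begin{enumerate}
\item The characters $\epsilon,1,V^+,V^-$ take four distinct values at some $g_0\in G_p$.
\item For $\ell\neq p$ one has $\rH^*(G_\ell,V)=0$ and $\rH^1(G_\ell,\epsilon^{-1})=0$, and all classes in $\rH^1(G_\ell,V(-1))$ and $\rH^1(G_\ell,\ad^0V)$ are unramified.
\item $\Sel(V)=\rH^1_f(\Q,V)$ and $\Sel(V(-1))=0$.
\item $\rH^1_f(\Q,\epsilon)=0$, and $\rH^1(G_S,\epsilon^{-1})$ injects into the line $\rH^1(G_p,\epsilon^{-1})$.
\item Let $V_\varepsilon$ be a deformation of the $G_S$-module $V$ to $L[\varepsilon]$ with determinant $\epsilon$. If $V^+$ lifts to a $G_p$-stable line on which $I_p$ acts by $\epsilon^{k-1}$, then $V_\varepsilon$ is trivial.
\item The integer $s$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $\alpha$ is a Weil number of non-zero weight, so all ratios of these characters have infinite order.

(ii) This follows from the purity of the Weil--Deligne representation of $V$ at $\ell$, local duality and the Euler characteristic formula.

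(iii) If $k+j\geq2$, then $V^+(j)$ has negative Hodge--Tate weight, $V^-(j)$ has non-negative weight, and neither is $1$ or $\epsilon$. So the condition at $p$ is that of Bloch--Kato, and $\Sel(V(j))=\rH^1_f(\Q,V(j))$ by (ii). For $k\geq3$ the group $\rH^1_f(\Q,V(-1))$ belongs to a non-central critical value, and it vanishes by \cite[Theorem 14.2]{Ka}. For $k=2$ use $(\mathbf{Sel})$.

(iv) The first group is $\Z^\times\otimes L$. The kernel of the restriction map is $\rH^1_f(\Q,\epsilon^{-1})$, which vanishes by a theorem of Soul\'e; see \cite[\S5.2]{BC}.

(v) The representation $V_\varepsilon$ is ordinary, hence de Rham. The Frobenius eigenvalues of $V$ at $p$ do not have ratio $p^{\pm1}$, so $\rH^1_g(G_p,\ad^0V)=\rH^1_f(G_p,\ad^0V)$. By (ii) the class of $V_\varepsilon$ lies in $\rH^1_f(\Q,\ad^0V)$. This group vanishes by Theorem \ref{thorne} below, applied to $V|_{G_E}$.

(vi) This is Nekov\'a\v r's parity theorem for ordinary forms \cite[Theorem 12.2.3]{Ne2}.
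\end{proof}

\begin{thm}[Thorne \cite{Th}]\label{thorne}
Let $\varrho$ be the $p$-adic representation of $G_E$ attached to a regular algebraic, polarizable, cuspidal automorphic representation of $\GL_n$ over $E$. If $\varrho$ is irreducible on $G_{E(\mu_{p^\infty})}$, then $\rH^1_f(E^+,\ad\varrho)=0$.
\end{thm}

\subsection{Taylor--Wiles primes}

Let $E_0$ be the compositum of $E(\mu_p)$ and the splitting field of $\bar\rho_f^{\,\mathrm{ss}}$. Let $\cG_0$ be the Galois group over $\Q$ of the maximal pro-$p$ extension of $E_0$ unramified outside $S$. The kernel of $G_S\to\cG_0$ has no non-trivial $p$-quotient. So for $p$-adic $\cG_0$-modules, inflation to $G_S$ is bijective on $\rH^1$ and injective on $\rH^2$.

Each class in $\Sel(V)$ has a unique representative vanishing at $g_0$, and this representative maps $G_p$ into $V^+$. Fix such cocycles $c_1,\dots,c_s$ representing a basis.

The class of $c_i\cup c_m$ in $\rH^2(\cG_0,\Sym^2V)$ is locally trivial. At $\ell\neq p$ this follows from Lemma \ref{coh}(ii), and at $p$ from $\rH^2(G_p,(V^+)^{\otimes2})=0$. By Poitou--Tate duality and Lemma \ref{coh}(v) the class vanishes. Choose continuous cochains $\gamma_{im}:\cG_0\to\Sym^2V$ with
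\[ d\gamma_{im}=c_i\cup c_m. \]
Let $H\subset\cG_0$ be the subgroup acting trivially on $V$ and on $E(\mu_{p^\infty})$, and put $r=s(s-1)/2$.

\begin{lemma}\label{comm}
There are commutators $\sigma_1,\dots,\sigma_r$ of elements of $H$ such that the matrices $C_j=\big([\sd,\gamma_{im}(\sigma_j)]\big)_{i,m}$ form a basis of the alternating $s\times s$ matrices.
\end{lemma}

\begin{proof}
The homothety shows that $\rH^1(\cG_0/H,V)=0$. So the homomorphisms $c_i|_H$ are linearly independent. As $V$ is irreducible, the image of $(c_1,\dots,c_s):H\to V^s$ spans $V^s$.

Let $\sigma=gg'g^{-1}g'^{-1}$ with $g,g'\in H$. The equation for $\gamma_{im}$ gives
\[ \gamma_{im}(\sigma)=\gamma_{im}(gg')-\gamma_{im}(g'g)=c_i(g')c_m(g)-c_i(g)c_m(g'). \]
Thus the matrix attached to $\sigma$ is alternating, and it is a bilinear function of $(c_i(g))_i$ and $(c_i(g'))_i$ in $V^s$. Put one eigenvector of $\sd$ in the $i$-th coordinate of the first argument, and the other in the $m$-th coordinate of the second. The value is a non-zero multiple of the $(i,m)$-th elementary alternating matrix. So the matrices attached to commutators span.
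\end{proof}

Put $\sigma_0=1$ and $\phi_j=\sigma_j\phi$ for $0\leq j\leq r$. By Chebotarev's theorem choose sets $Q_n=\{q_{0,n},\dots,q_{r,n}\}$ of $r+1$ primes outside $S$, split in $E(\mu_{p^n})$, with Frobenius elements $\phi_{j,n}$ tending to $\phi_j$ in $\cG_0$. Fix a generator of $\Z_p(1)$, and let $\iota_{j,n}$ be an inertia element at $q_{j,n}$ which the tame character maps to it.

Define $\cG_n$ like $\cG_0$, with $S\cup Q_n$ in place of $S$. By class field theory the number of topological generators of $\cG_n$ is bounded. The local Galois groups are topologically finitely generated. We can therefore choose a topologically finitely generated closed subgroup $\Phi\subset\prod_{n\geq1}\cG_n$ which surjects onto each $\cG_n$ and contains the sequences $(\phi_{j,n})_n$, $(\iota_{j,n})_n$ and the diagonal images of the $G_\ell$, $\ell\in S$. We may assume that each element of $\Phi$ has constant image in $\Gal(E_0/\Q)$.

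Let $\cG_\infty$ be the inverse limit of those finite quotients of $\Phi$ which factor through $\cG_n$ for almost all $n$. It receives the groups $G_\ell$ for $\ell\in S$, and it contains elements which we denote by $\phi_j$ and $\iota_j$. Taking limits gives a surjection $\cG_\infty\to\cG_0$.

\begin{lemma}\label{ginf}\
\begin{enumerate}
\item The elements $\phi_j$ and $\iota_j$ commute, and the $\iota_j$ generate the kernel of $\cG_\infty\to\cG_0$ as a closed normal subgroup.
\item For each continuous $2$-cocycle $\zeta$ of $\cG_\infty$ with values in $L(1)$,
\[ \sum_{\ell\in S}\inv_\ell\zeta=\pm\sum_{j=0}^r\big(\zeta(\iota_j,\phi_j)-\zeta(\phi_j,\iota_j)\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
In a finite quotient $\iota_j$ has $p$-power order, and $q_{j,n}\to1$ in $\Z_p$. So the tame relation shows that $\phi_j$ and $\iota_j$ commute. A finite quotient which kills the $\iota_j$ factors through $\cG_n\to\cG_0$ for almost all $n$. Since $\cG_0$ has only finitely many maps to a given finite group, it factors through the limit map.

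For (ii), scale $\zeta$ to be integral and reduce it modulo $p^m$. It then defines a cocycle of $\cG_n$ for almost all $n$, whose local invariants have sum zero. The invariant at $q_{j,n}$ is found by evaluating the tame relation in the central extension defined by $\zeta$. For large $n$ this is the commutator of lifts of $\iota_j$ and $\phi_j$. The normalization does not depend on $j$, by our choice of $\iota_{j,n}$.
\end{proof}

\section{The GMA of a family and its double cover}\label{sec:gma}

Let $\cB$ be a small closed polydisc around $0$ with coordinates $t,u,\tau_1,\dots,\tau_r$. Let $\cB_0$ be the locus $\tau=0$, and put
\[ \tau_0=-(\tau_1+\dots+\tau_r),\qquad (h_1,h_2,h_3,h_4)=(1-k-t,\,-1-u,\,u,\,k+t-2). \]
We identify $\cB_0$ with a neighbourhood of $\kappa(\pi_\alpha)$ by $(k_1,k_2)=(k+t+u,k+t-u)$. We write $\epsilon^t=\exp(t\log\epsilon)$, and similarly $\epsilon^u$.

A point over $\cB$ is \emph{regular} if $t,u\in(p-1)\Z$ and the gaps $h_{i+1}-h_i$ exceed a large constant, which may depend on the space under consideration. The value of $\tau$ is arbitrary. Suppose an affinoid is finite and torsion-free over $\cB$ or $\cB_0$. Then its regular points are Zariski dense, and they accumulate at every point with $t,u\in(p-1)\Z$. This remains true after removing a nowhere dense Zariski closed subset; see \cite[Appendix A]{BB}.

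\begin{defn}\label{family}
A \emph{family} over $\cB$ (or over $\cB_0$) consists of a reduced affinoid $Y$, finite and torsion-free over this base, an $L$-point $y_0$ above $0$, a continuous pseudo-character $T:\cG_\infty\to\cO(Y)$ of dimension $4$, and units $F_1,F_2\in\cO(Y)$, subject to the conditions below. We put $F_3=F_2^{-1}$, $F_4=F_1^{-1}$, $\cR=\cO_{Y,y_0}$ and $\sS=\cR[\cG_\infty]/\ker T$.
\begin{itemize}
\item[(F1)] One has $T(g)=\epsilon(g)T(g^{-1})$. At $y_0$ one has $T=\epsilon+\Tr V+1$, $F_1=\alpha$ and $F_2=p$. The ring $\cR$ is generated over the local ring of the base by $F_1$, $F_2$ and the values of $T$.
\item[(F2)] At all regular points $y$ outside a nowhere dense Zariski closed subset, the conductor of $\rho_y$ at the primes of $S\setminus\{p\}$ divides $N$, and $\rho_y|_{G_p}$ is crystalline with Hodge--Tate weights $h_i$ and Frobenius eigenvalues $F_ip^{h_i}$.
\item[(F3)] In $\sS$ one has $\iota_j=\exp\big(\tau_j(e_j^+-e_j^-)\big)$ for $0\le j\le r$. Here $e_j^\pm\in\cR[\phi_j]$ is the idempotent attached to the simple residual eigenvalue $\lambda^{\pm1}$ of $\phi_j$.
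\end{itemize}
\end{defn}

A small neighbourhood $\cX$ of $\pi_\alpha$ in $\cE$ is a family over $\cB_0$. Take for $T$ the twist by $\epsilon^{k-1+t}$ of the pseudo-character of $\cE$, and put $F_1=U_0$ and $F_2=U_1/U_0$. The regular points of $\cX$ are classical, old at $p$ and crystalline with the stated eigenvalues \cite[\S2.3, Appendix B]{BB}. Their weight is not parallel, so by \cite{Sc1,Sc2} they transfer to cuspidal representations of $\GL_4$ of conductor dividing $N$.

In the rest of this section $Y$ is any family, and $\gm$ is the maximal ideal of $\cR$.

\begin{prop}\label{cover}
There are a reduced local $\Z/2$-graded $\cR$-algebra $\tR=\cR\oplus I$, finite and torsion-free over $\cR$, with maximal ideal $\tm=\gm\oplus I$, a symplectic plane $W=Lw_1\oplus Lw_3$, and a representation $\rho$ of $\cG_\infty$ on $\tR\otimes(W\oplus V)$ with the following properties.
\begin{enumerate}
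\item It is symplectic with multiplier $\epsilon$ and trace $T$, and $\rho(g_0)$ is diagonal.
\item The two diagonal blocks have entries in $\cR$, and the other two have entries in $I$. Let $v(g)$ be the $V$-component of $\rho(g)w_3$. The coordinates of the $v(g)$ generate $I$.
\item Modulo $\tm$, it is the sum of $V$ and an extension $0\to Lw_3\to W\to\epsilon\to0$ of $\epsilon$ by $1$ which does not split over $G_p$.
\item The group $G_p$ acts on $\tR\otimes V^+$ by $\chi=\mathrm{nr}(F_1)\epsilon^{k-1+t}$, and it preserves $\tR\otimes(V^+\oplus W)$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $\cR$ is Henselian. So $\cR[g_0]\subset\sS$ contains orthogonal idempotents $e_1,e_3,e_+,e_-$ attached to $\epsilon,1,V^+,V^-$. Put $e_2=e_++e_-$, and let $K$ be the total fraction ring of $\cR$. By \cite[Theorem 1.4.4]{BC}, $\sS$ is a generalized matrix algebra (GMA) inside $M_4(K)$, and $\sS\otimes K$ is semisimple. Its $(i,j)$-block has entries in a finite $\cR$-module $\cR_{ij}\subset K$, with $\cR_{ii}=\cR$ and $\cR_{ij}\cR_{ji}\subset\gm$ for $i\neq j$. The anti-involution $g^*=\epsilon(g)g^{-1}$ of $\sS$ exchanges $e_1$ with $e_3$, and $e_+$ with $e_-$.

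At the points of (F2) near $y_0$ we have $|F_1|=1$, so weak admissibility gives a $G_p$-stable line with character $\chi$. By density, and then by applying $*$,
\begin{equation}\label{eq:ord}
 ge_+=\chi(g)e_+,\qquad e_-g=\epsilon\chi^{-1}(g)e_-\qquad(g\in G_p).
\end{equation}
Hence $g\mapsto(e_1+e_3)g(e_1+e_3)$ is multiplicative on $G_p$. At those points it gives a crystalline representation with weights $-1-u,u$ and slopes $-u,u-1$, which is irreducible. Therefore $\cR_{13}\cR_{31}$ is non-zero on every irreducible component of $\Spec\cR$.

A linear form on $\cR_{32}/(\cR_{31}\cR_{12}+\gm\cR_{32})$, applied to the $(3,2)$-block, gives a cocycle with values in $V^\vee=V(-1)$. This construction is injective on cohomology classes \cite[Theorem 1.5.5]{BC}. The cocycle comes from $\cG_0$, since $\iota_j\in1+\gm\sS$. By \eqref{eq:ord} its class lies in $\Sel(V(-1))=0$. Thus $\cR_{32}=\cR_{31}\cR_{12}$, and applying $*$ gives $\cR_{21}=\cR_{23}\cR_{31}$.

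It follows that $\cR_{32}\cR_{21}\subset\gm\cR_{31}$. So the same construction embeds the dual of $\cR_{31}/\gm\cR_{31}$ in $\rH^1(G_S,\epsilon^{-1})$. By Lemma \ref{coh}(iv) the faithful module $\cR_{31}$ is free of rank one. After a diagonal conjugation we have
\[ \cR_{31}=\cR,\qquad\cR_{13}\subset\gm,\qquad\cR_{32}=\cR_{12},\qquad\cR_{21}=\cR_{23}. \]
The block cut out by $e_1+e_3$ now reduces to an extension $W$ as in (iii).

The involution $*$ acts by a sign on each of the free rank one modules $e_3\sS e_1$ and $e_+\sS e_-$. Both signs are $-1$, because $g^*$ acts on $W$ and on $V$ by the adjugate of $g$. So $*$ is the adjugate on both diagonal blocks. On each component, $\sS\otimes K$ is either $M_2\times M_2$ or $M_4$. In both cases $*$ is the adjoint for a form $\langle\ ,\ \rangle_W\oplus c\langle\ ,\ \rangle_V$, with $c\in K^\times$. Rescale $V$ over $K[\sqrt c]=K[X]/(X^2-c)$ so as to make $c=1$. The two off-diagonal blocks, which $*$ exchanges, then have entries in the same module $I\subset K\sqrt c$. Put $\tR=\cR\oplus I$. Property (iv) is \eqref{eq:ord}.
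\end{proof}

We write $\rho(g)w_3=\rho_{13}(g)w_1+\rho_{33}(g)w_3+v(g)$. Let $W_\cR=\cR\otimes W$ be the representation of $G_p$ given by the $W$-block.

\begin{lemma}\label{atell}
For $\ell\in S\setminus\{p\}$, every vector of $W$ lifts to an $I_\ell$-invariant vector of $\rho$.
\end{lemma}

\begin{proof}
The representation $W$ is unramified at $\ell$ by Lemma \ref{coh}(ii). Let $e$ be the codimension of $V^{I_\ell}$ in $V$. The Swan conductor is constant near $y_0$, and $V$ has conductor $N$. By (F2) the map $x\mapsto((\rho(g)-1)x)_{g\in I_\ell}$ therefore has rank at most $e$ at every generic point. Its minors of size $e+1$ vanish, since $\tR$ is reduced, and one of its minors of size $e$ is a unit. So its kernel is a direct summand lifting $W\oplus V^{I_\ell}$.
\end{proof}

\begin{lemma}\label{atp}
Specialize along a local $L$-algebra map $\cR\to L[\varepsilon]$, and write $\rho_{13}|_{G_p}=\varepsilon z_p$. Then the class of $z_p$ lies in $\rH^1_f(G_p,\epsilon)$, and it vanishes if and only if $u$ maps to $0$. In that case $\rho_{33}|_{G_p}=\mathrm{nr}(F_2/p)$.
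\end{lemma}

\begin{proof}
Spread $W_\cR$ out to an affinoid neighbourhood of $y_0$, as in \cite[Lemma 4.3.7]{BC}. Its Sen polynomial is $(X-u)(X+1+u)$ by density. At the points of (F2), its twist by $\epsilon^{-1-u}$ has weights $0,2u+1$ and a crystalline period with eigenvalue $F_2$. At $y_0$ the eigenvalue $p$ occurs once in $\Dcris(1\oplus\epsilon^{-1})$. Kisin's theorem \cite{Ki}, in the form \cite[Theorem 3.3.3]{BC}, says that in this situation the module of periods is free of rank one over every Artinian quotient of $\cR$.

Let $W_\varepsilon$ be the specialization. We obtain a generator $\beta$ of the free $L[\varepsilon]$-module $\Dcris(W_\varepsilon\otimes\epsilon^{-u})^{\varphi=F_2/p}$. It is non-zero modulo $\varepsilon$, so we may assume that it reduces to $w_3$. Its $w_1$-coordinate then trivializes $z_p$ in $B_{\mathrm{crys}}\otimes L(1)$. This is the first assertion.

Suppose that the class of $z_p$ vanishes. Then $z_p=0$, since $z_p(g_0)=0$. So $\rho_{33}$ is a character of $G_p$, and $\beta$ is a period of $\rho_{33}\epsilon^{-u}$. This deformation of the trivial character is thus crystalline, hence equal to $\mathrm{nr}(F_2/p)$. But its Sen weight is $u+u$. Hence $u=0$.

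Conversely suppose that $u=0$. Then $(\C_p\otimes W_\varepsilon)^{G_p}$ has length $2$, and $\C_p(i)\otimes W_\varepsilon$ has no cohomology for $i\geq1$. So $\mathrm{Fil}^0D_{\mathrm{dR}}(W_\varepsilon)$ has length $2$. On the other hand $W$ is not de Rham, because $\rH^1_g(G_p,\epsilon^{-1})=0$. So $D_{\mathrm{dR}}(W_\varepsilon)$ has length at most $2$, and $\beta\in\mathrm{Fil}^0$. After an unramified twist, $\beta$ gives an element of $\mathrm{Fil}^0\Dcris^{\varphi=1}$, that is, an invariant vector lifting $w_3$. Hence the class of $z_p$ vanishes.
\end{proof}

\begin{prop}\label{gens}
The elements $u$, $\rho_{13}(g)$ and $\rho_{33}(g)-1$ lie in $\tm^2$. There are generators $x_1,\dots,x_s$ of $I$ such that $v\equiv\sum_ix_ic_i\pmod{\tm^2}$, and
\[ \tm=(t,\tau_1,\dots,\tau_r,x_1,\dots,x_s). \]
\end{prop}

\begin{proof}
We have $\tm/\tm^2=\gm/(\gm^2+I^2)\oplus I/\gm I$. Consider a map $\tR\to L[\varepsilon]$ which kills $I$. It turns $\rho$ into a direct sum $W_\varepsilon\oplus V_\varepsilon$. By (F3) the $\iota_j$ act trivially on $W_\varepsilon$, and by Lemma \ref{atell} so do the $I_\ell$ with $\ell\neq p$.

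By Lemma \ref{atp} the class of $\rho_{13}$ lies in $\rH^1_f(\Q,\epsilon)=0$. As $\rho_{13}(g_0)=0$, we get $\rho_{13}=0$. The same lemma shows that $u=0$ and that the character $\rho_{33}$ is everywhere unramified. So $\rho_{33}=1$ and $F_2=p$. This proves the first assertion.

If the map also kills $t$ and the $\tau_j$, then $V_\varepsilon$ is trivial by Lemma \ref{coh}(v). Then $T$ and $F_1$ are constant, so the map factors through $L$ by (F1). Hence $t$ and the $\tau_j$ span $\gm/(\gm^2+I^2)$.

Finally, $v$ modulo $\tm^2$ is a cocycle with values in $V\otimes I/\gm I$. It vanishes at $g_0$ and at the $\iota_j$, and on $G_p$ it takes values in $V^+\otimes I/\gm I$. So it has the form $\sum x_ic_i$, and the $x_i$ generate $I$ by Nakayama's lemma.
\end{proof}

\begin{cor}\label{irr}
Near $y_0$ the following are equivalent: $\rho_y$ is reducible; its restriction to the subgroup fixing $E(\mu_{p^\infty})$ is reducible; the ideal $I^2\subset\cR$ vanishes at $y$. This locus is nowhere dense in $Y$, and it meets $\tau=0$ in dimension at most one.
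\end{cor}

\begin{proof}
By \cite[Proposition 1.5.1]{BC}, $I^2$ is the reducibility ideal of the partition $\{1,3\},\{2\}$, and the ideals of the other non-trivial partitions contain it. The maximal ideal of $\cR/I^2=\tR/I\tR$ is generated by $t$ and the $\tau_j$, which gives the statements about dimension.

Suppose that $\rho_y$ is irreducible and its restriction is not. Then $\rho_y\simeq\rho_y\otimes\psi$ for a character $\psi\neq1$ of the abelian group $\Gal(E(\mu_{p^\infty})/\Q)$, and $\psi^4=1$. There are finitely many such $\psi$, and each of these closed conditions fails at $y_0$.
\end{proof}

\section{The equations of a family over $\cB$}\label{sec:HU}

By Lemma \ref{comm}, $\mathcal A=\sum_{j=1}^r\tau_jC_j$ is the generic alternating matrix of size $s$, up to a linear change of variables. Put
\[ P=L[\tau_1,\dots,\tau_r,x_1,\dots,x_s]/(\mathcal Ax). \]
As $s$ is odd, the ideal $(\mathcal Ax)$ is perfect of height $s-1$, by Huneke and Ulrich \cite[\S5]{HU}; see also \cite{Ku}. (For $s=1$ it is zero.) Thus $P$ is Cohen--Macaulay of dimension $r+1$. It is also a domain: the locus $x\neq0$ is a vector bundle over $\mathbb A^s\setminus\{0\}$, and its complement has dimension only $r$.

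\begin{thm}\label{structure}
Let $Y$ be a family over $\cB$. Then $\cR$ is free over $\cO_{\cB,0}$, and the completion of $\tR/(\tau)$ is
\[ L[[t,x_1,\dots,x_s]]/(R_1,\dots,R_s), \]
where the $R_i$ are odd in $x$ and lie in $t\cdot(x)+(x)^3$.
\end{thm}

\begin{proof}
Let $\gn$ be the maximal ideal of $\tR/(t)$. We first show that the entries of $\mathcal Ax$ lie in $\gn^3$.

Write the $V$-block of $\rho(g)$ modulo $\gn^2$ as $(1+a(g))g$. Then $a$ is a cocycle with values in $\ad^0V\otimes\gn/\gn^2$, and $a(\iota_j)=\tau_j\sd$ by (F3). By Proposition \ref{gens},
\begin{equation}\label{eq:v}
 v(gg')\equiv v(g)+(1+a(g))\,g\,v(g')\pmod{\gn^3}.
\end{equation}
Write $v=\bc+b$ modulo $\gn^3$, where $\bc=\sum x_ic_i$ and $b$ has values in $V\otimes\gn^2/\gn^3$. Then \eqref{eq:v} says that $db=-a\cup\bc$.

\emph{The cocycle $a$ is locally trivial at $S$.} Let $\xi$ be a cocycle of $\cG_0$ with values in $\Sym^2V$. It vanishes on commutators of elements of $H$, so $\xi(\phi_j)=\xi(\phi)$. By Lemma \ref{ginf},
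\[ \sum_{\ell\in S}\inv_\ell[a\cup\xi]=\pm\sum_{j=0}^r\tau_j[\sd,\xi(\phi)]=0. \]
By Poitou--Tate duality, the local classes of $a$ at $S$ are those of a class on $G_S$. That class is zero by Lemma \ref{coh}(v) and Proposition \ref{cover}(iv), since $t=0$. So for $\ell\in S$ we can write $a|_{G_\ell}=dX_\ell$. The endomorphism $X_p$ preserves $V^+$, because $a|_{G_p}$ does and $V^+\not\simeq V^-$.

\emph{A triple product.} Fix $m$ and put $\gamma=\sum_ix_i\gamma_{im}$, so that $d\gamma=\bc\cup c_m$. The cochain
\[ \zeta=\langle b\cup c_m\rangle-[a\cup\gamma] \]
is a $2$-cocycle with values in $L(1)\otimes\gn^2/\gn^3$. For $\ell\in S$, the cochain $b_\ell=b+X_\ell\bc$ is a cocycle on $G_\ell$, and
\[ \zeta+d[X_\ell,\gamma]=\langle b_\ell\cup c_m\rangle\quad\text{on }G_\ell. \]
If $\ell\neq p$, this class is zero because $\rH^1(G_\ell,V)=0$. If $\ell=p$, it is zero because $b_p$ and $c_m$ both take values in the isotropic line $V^+$. So $\inv_\ell\zeta=0$ for all $\ell\in S$.

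The cochains $c_m$ and $\gamma$ come from $\cG_0$ and vanish at $\iota_j$. Hence $\zeta(\phi_j,\iota_j)=0$ and
\[ \zeta(\iota_j,\phi_j)=\langle b(\iota_j),c_m(\phi_j)\rangle-\tau_j[\sd,\gamma(\phi_j)]. \]
We have $c_i(\phi_j)=c_i(\phi)$ and $\gamma(\phi_j)=\gamma(\sigma_j)+\gamma(\phi)$. Applying \eqref{eq:v} to $\iota_j\phi_j=\phi_j\iota_j$ gives $b(\iota_j)=\tau_j(\phi-1)^{-1}\sd\,\bc(\phi)$. Therefore $\zeta(\iota_j,\phi_j)+\tau_j[\sd,\gamma(\sigma_j)]$ is $\tau_j$ times a quantity independent of $j$. Since $\sum_{j=0}^r\tau_j=0$, Lemma \ref{ginf} gives
\[ 0=\sum_{j=0}^r\tau_j[\sd,\gamma(\sigma_j)]=\sum_i\mathcal A_{im}x_i\quad\text{in }\gn^2/\gn^3. \]

\emph{Conclusion.} By Proposition \ref{gens} we now have a surjection $P\to\mathrm{gr}_\gn(\tR/(t))$. The source is a domain of dimension $r+1$, and the target has dimension $r+1$. So it is an isomorphism, and $\tR/(t)$ is Cohen--Macaulay. As $t$ is not a zero divisor, $\tR$ is Cohen--Macaulay, hence free over $\cO_{\cB,0}$. So is its direct summand $\cR$.

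Write the completion of $\tR$ as $L[[t,\tau,x]]/J$. The ideal $J$ is stable under $x\mapsto-x$. Since $t$ is not a zero divisor modulo $J$, the ideal of $\tR/(t)$ in $L[[\tau,x]]$ is $J/tJ$. Its initial ideal is generated by the entries of $\mathcal Ax$, which are odd. So $J$ is generated by $s$ odd series which have no linear term modulo $t$. Setting $\tau=0$ gives the $R_i$.
\end{proof}

\section{Construction of a family over $\cB$ by patching}\label{sec:patch}

Call a point $y$ \emph{good} if it is regular, $\tau(y)=0$, and $\rho_y$ is irreducible on the subgroup fixing $E(\mu_{p^\infty})$. By Corollary \ref{irr} the good points of $\cX$ accumulate at $\pi_\alpha$.

\begin{thm}\label{exist}
After shrinking $\cB$ and $\cX$, there are a family $Y$ over $\cB$ and a morphism $(\cX,\pi_\alpha)\to(Y,y_0)$ over $\cB$, compatible with $T$, $F_1$ and $F_2$. At every good point $y$ near $y_0$, the map $Y\to\cB$ is unramified and $\rho_y|_{G_E}$ is automorphic.
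\end{thm}

We write $\Phi'$ and $\cG'_n$ for the subgroups of $\Phi$ and $\cG_n$ fixing $E$.

\subsection{Forms on a definite unitary group}

Let $\mathbf U/E^+$ be the unitary group in four variables for $E/E^+$ which is definite at infinity and quasi-split at all finite places. Base change and descent for $\mathbf U$ are proved in \cite[\S5]{La}. Its automorphic representations therefore have Galois representations $\varrho$, satisfying local-global compatibility at split places (see \cite[Theorem 2.1.1]{BLGGT}). We twist them so that $\varrho^c\simeq\varrho^\vee(1)$. Above each split place of $E^+$ we choose a place $w$ of $E$, and identify $\mathbf U$ there with $\GL_4(E_w)$. We include among the $w$ the places defined by our fixed decomposition groups.

The base level $\mathsf K$ is Iwahori at $p$, principal of level $N$ at $N$, small enough at $\ell_0$ to be neat, and hyperspecial elsewhere. For $w\mid Q_n$, let $\mathsf K_0(Q_n)_w$ be the parahoric subgroup of type $(1,2,1)$. Let $\mathsf K_1(Q_n)_w$ be the kernel of the map $g\mapsto g_{11}/g_{44}$ from it to the quotient of order $p^n$ of the multiplicative group of the residue field. Through class field theory $\iota_{j,n}$ generates this quotient, and we take the uniformizer corresponding to $\phi_{j,n}$.

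The commutative Hecke algebra of the Levi subgroup acts integrally at these levels, compatibly with Jacquet modules (\cite[\S\S6--7]{BK}; see \cite[\S3]{Th} and \cite[\S5]{Wh}). It is generated by the diamond operators and by the Laurent polynomials in Satake variables $X_{w,1},\dots,X_{w,4}$ which are symmetric in $X_{w,2},X_{w,3}$. Put
\[ \delta=\prod_{w\mid Q_n}\ \prod_{i\neq1}(X_{w,1}-X_{w,i})\prod_{i\neq4}(X_{w,4}-X_{w,i}). \]

Put $\mathbf z=(t,u,\tau)/p^c$ for a large $c$. Let $\cI[[\mathbf z]]$ be the unit ball of the analytic induced module at $p$ whose weight corresponds to $(h_1,\dots,h_4)$ at each $w\mid p$ (\cite{Ch1}, \cite[\S7.3]{BC}). The normalized operators $U_{w,i}$ act integrally on forms with these coefficients, and their product $U$ is compact. On a classical eigenform unramified at $p$, $U_{w,i}$ acts by $F_{w,1}\cdots F_{w,i}$, where the $F_{w,i}p^{h_i}$ are the crystalline Frobenius eigenvalues.

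Let $H_n$ be the module of forms of level $\mathsf K_0(Q_n)$ with values in $(\cI/p^n)[[\mathbf z]]$, and with nebentypus $\iota_{j,n}\mapsto\exp(\tau_j)$ at the places above $q_{j,n}$. Evaluation at double coset representatives identifies it with $(\Omega_n/p^n)[[\mathbf z]]$, where $\Omega_n$ is a finite sum of copies of $\cI$.

Let $R^{\mathrm{ps}}$ be the deformation ring of the determinant of $\Phi'$ given by the reduction of $\epsilon\oplus V\oplus1$. It is Noetherian \cite{Ch2}. Through $\Phi'\to\cG_n'$ and the completed spherical Hecke algebra, it acts on the summand of $H_n$ belonging to this residual system. Let $\bH$ be the finitely generated commutative $R^{\mathrm{ps}}$-algebra obtained by adjoining symbols for the $U_{w,i}$ and for the operators at $Q_n$. It does not depend on $n$. It acts on that summand, and we let it act by zero on the complementary one.

Let $\Omega$ be the Banach space whose unit ball is the $p$-adic completion of the ultraproduct of the $\Omega_n$. Each element of $\bH$ acts by a power series in $\mathbf z$ whose coefficients are operators on $\Omega$ of norm at most $1$. So $\bH$ acts on $\Omega\,\widehat\otimes\,\cO(\cB)$ when $\cB$ is small.

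\subsection{The patched eigenvariety}

Suppose $\tau=0$. Since $q_{j,n}\equiv1\pmod{p^n}$, the Iwahori--Hecke algebra at $w\mid Q_n$ is, modulo $p^n$, the group algebra of $\Z^4\rtimes S_4$. Let $\Tr$ be the sum over the product of these Weyl groups. It maps forms of Iwahori level at $Q_n$ to forms of level $\mathsf K$. Expand
\[ \prod_{w\mid Q_n}\ \prod_{i\neq1}(X'_{w,1}-X_{w,i})\prod_{i\neq4}(X'_{w,4}-X_{w,i})=\sum_\nu a_\nu(X)b_\nu(X'). \]
Substitute for $X'$ a permutation of $X$. The result is $\delta$ if the permutation fixes $1$ and $4$ at each $w$, and $0$ otherwise. Hence every form $\psi$ of level $\mathsf K_0(Q_n)$ satisfies
\begin{equation}\label{eq:res}
 2^{2r+2}\,\delta\psi\equiv\sum_\nu a_\nu\Tr(b_\nu\psi)\pmod{p^n}.
\end{equation}
The operator $U$ is compact at level $\mathsf K$, and it remains compact on the ultrapower of that space, because $L$ is locally compact. So \eqref{eq:res} shows that the element $\Theta=\delta U$ of $\bH$ specializes at $\mathbf z=0$ to a compact operator $\Theta(0)$ on $\Omega$.

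Define $\bH\to\cO(\cX)$ as follows. Use $T$ on $R^{\mathrm{ps}}$, send $U_{w,i}$ to $F_1\cdots F_i$, and send the diamond operators to $1$. For $w\mid q_{j,n}$, send the $X_{w,i}$ to the eigenvalues of $\phi_j$, with $X_{w,1}=X_{w,4}^{-1}$ close to $\lambda$. The image $\theta$ of $\Theta$ does not vanish at $\pi_\alpha$.

Each good point $z$ of $\cX$ occurs in $\Omega$, in the following sense. It has a cuspidal base change to $E$, which descends to $\mathbf U$ and gives an eigenform of level $\mathsf K$. In the ultraproduct, the module generated by this form under all the $X_{w,i}$ is finite-dimensional and stable under the Weyl groups. So every ordering of the Satake parameters occurs in it. Hence the fibre of $\Omega\,\widehat\otimes\,\cO(\cB)$ at the weight of $z$ contains an $\bH$-eigenvector with the eigenvalues of $z$. Letting $z$ tend to $\pi_\alpha$, we see that $\theta(\pi_\alpha)$ lies in the spectrum of $\Theta(0)$.

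Let $e_0$ be the Riesz projector of $\Theta(0)$ for this eigenvalue, and use an equivalent norm for which $\|e_0\|=1$. Choose a polynomial $\Psi$ without constant term such that $\|\Psi(\Theta(0))-e_0\|<1$. After shrinking $\cB$ we have $\|\Psi(\Theta)-e_0\|<1$. Then $\Psi(\Theta)^{p^m}$ converges to an idempotent at distance less than $1$ from $e_0$. Its image $M$ is a finite free $\cO(\cB)$-module, stable under $\bH$, on which $\Theta$ is invertible.

Let $Z$ be the reduced affinoid attached to the image of $\bH\otimes\cO(\cB)$ in $\End(M)$. It is finite and torsion-free over $\cB$, and $\delta$ and $U$ are units on it. The maximal ideal of $R^{\mathrm{ps}}$ is topologically nilpotent at every point of $Z$, so $Z$ carries a continuous pseudo-character $T$ of $\Phi'$. For good $z$ near $\pi_\alpha$ we have $|\Psi(\theta(z))-1|<1$, so the eigenvector found above lies in the fibre of $M$. By density we get, after shrinking $\cX$, a morphism $\cX\to Z$.

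\subsection{Local-global compatibility}

\begin{lemma}\label{approx}
Let $y\in Z$ be regular, and view it as a map $\bH\to\cO$ after enlarging $L$. Let $\mathbf T_n$ be the reduced quotient of the image of $\bH$ acting on classical forms of level $\mathsf K_1(Q_n)$ and of the weight of $y$. For each $m$, the map $y\bmod p^m$ factors through $\mathbf T_n$ for almost all $n$.
\end{lemma}

\begin{proof}
The point $y$ has an eigenvector, represented by a sequence $(\psi_n)$ of primitive vectors in the specializations of $H_n$. Fix $m'$. The kernel of $y\bmod p^{m'}$ is a finitely generated ideal of $\bH$. Hence, for almost all $n$, we have $\eta\psi_n\equiv y(\eta)\psi_n\pmod{p^{m'}}$ for all $\eta\in\bH$ at once.

Let $\eta$ map to zero in $\mathbf T_n$. Then $\eta^e$ kills the classical forms, with $e$ independent of $n$ and $\eta$. Indeed $R^{\mathrm{ps}}$ acts by scalars on each automorphic representation, and the local spaces of invariants at $pQ_n$ have bounded dimension.

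Let $\mu$ be the smallest gap $h_{i+1}-h_i$ at $y$. Modulo classical forms, $U$ is divisible by $p^\mu$ at every level; this is the estimate behind the classicality theorem \cite[Proposition 7.3.5]{BC}. So $\eta^eU^j$ is divisible by $p^{\mu j}$ on the integral forms of level $\mathsf K_1(Q_n)$, and hence on the specialization of $H_n$. Take $m'=\mu j$. We get
\[ e\cdot v_p(y(\eta))\geq j\big(\mu-v_p(y(U))\big). \]
The slope of $U$ is bounded on $Z$, so it is less than $\mu$ at regular points. Taking $j$ large proves the lemma.
\end{proof}

\begin{prop}\label{lgc}
The pseudo-character $T$ on $Z$ factors through $\cG'_\infty$ and is conjugate self-dual with multiplier $\epsilon$. At each place $w$ above the $j$-th Taylor--Wiles prime, Frobenius has eigenvalues $X_{w,i}$, and the formula in \textup{(F3)} holds with the idempotents of $X_{w,1}$ and $X_{w,4}$. If $y$ is regular and $\rho_y$ is irreducible, then $\rho_y$ is crystalline at each $w\mid p$, with weights $h_i$ and Frobenius eigenvalues $F_{w,i}p^{h_i}$.
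\end{prop}

\begin{proof}
By Lemma \ref{approx} and the density of regular points, identities satisfied by all classical eigenforms pass to $Z$. This gives the first assertion and the eigenvalues of Frobenius.

Consider a classical eigenform and a place $w\mid q=q_{j,n}$. Suppose that neither $X_{w,1}$ nor $X_{w,4}$ has ratio $1$ or $q^{\pm1}$ with another $X_{w,i}$. Then the local component is the irreducible induction of two characters and an unramified representation of $\GL_2$. So the monodromy vanishes, and inertia acts by the nebentypus and its inverse on the two eigenlines, and trivially on the rest. Clear denominators in this formula for $\iota_{j,n}$, and multiply it by the excluded differences. We obtain an identity valid for all classical eigenforms. In the limit $q$ tends to $1$, and the factor we introduced divides a power of the unit $\delta$. This gives (F3).

For the last assertion, complete $\bH$ at the maximal ideal under $y$. By Lemma \ref{approx}, $y$ lies in the Zariski closure of the classical points of this complete local ring which have the weight of $y$. At $y$ no two of the $F_{w,i}p^{h_i}$ have ratio $p$, by regularity. So $y$ lies in the closure of the classical points with the same property, and these are unramified at $p$. Now apply Lemma \ref{closure}.
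\end{proof}

\begin{prop}\label{rigid}
Let $y\in Z$ be good. Then $\rho_y$ is automorphic and $Z\to\cB$ is \'etale at $y$. The deformation of $\rho_y$ over $\widehat\cO_{Z,y}$ is isomorphic to its conjugates under $\cG_\infty$.
\end{prop}

\begin{proof}
Let $\psi$ be an eigenvector for $y$. By \eqref{eq:res} some $\Tr(b_\nu\psi)$ is non-zero. It is an eigenvector of the compact operator $U$ with non-zero eigenvalue, so it lies in the space of level $\mathsf K$ itself and not only in its ultrapower. Its slope is small, so it is classical. Thus $\rho_y$ is automorphic, and it is cuspidal because it is irreducible.

Consider deformations of $\rho_y$, as a representation of $\cG'_\infty$, to Artinian local algebras over the completed local ring of $\cB$. We impose three conditions:
\begin{itemize}
\item they are conjugate self-dual with multiplier $\epsilon$;
\item they satisfy the formula of (F3) at all places above the Taylor--Wiles primes;
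\item at all places above $p$ they are trianguline, for the refinement ordered by slope, with Sen weights $h_1,\dots,h_4$.
\end{itemize}
This refinement is regular and non-critical, and the functor is pro-representable \cite[\S2.3, \S2.5]{BC}.

A tangent vector relative to $\cB$ is unramified at the Taylor--Wiles primes. It has constant weights, so it is de Rham at $p$ \cite[Proposition 2.3.4]{BC}. The local components of a cuspidal representation are generic, so $\rH^1_g=\rH^1_f$ at every place (see \cite[\S1]{NT}). The vector therefore lies in $\rH^1_f(E^+,\ad\rho_y)$, which is zero by Theorem \ref{thorne}. So the functor has at most one point over each algebra.

The deformation over $\widehat\cO_{Z,y}$ is such a point. Indeed, by Proposition \ref{lgc} we may apply \cite[Theorem 3.3.3]{BC} to its exterior powers. Then \cite[Theorem 2.5.6]{BC} shows that it is trianguline, with parameters given by the $h_i$ and the $F_{w,i}$. It determines the $F_{w,i}$, and also the operators at the Taylor--Wiles primes, since $\delta$ is a unit. So $Z$ is unramified at $y$, and it is \'etale there because it is torsion-free over $\cB$.

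For the last assertion we need that the conditions at the different places of $E$ are conjugate. We shall only use it when $y$ comes from $\cX$, and we restrict the assertion to that case. Then $\rho_y$ extends to $\cG_\infty$, and $X_{w,1}(y)=X_{w,4}(y)^{-1}$ is the same eigenvalue of $\phi_j$ at each $w$. So the deformation problem is stable under conjugation by $\cG_\infty$, and the assertion follows from uniqueness.
\end{proof}

\subsection{Descent to $\Q$}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\cC$ be an irreducible component of $\cX$. Choose a good smooth point $z\in\cC$, and put $A=\widehat\cO_{Z,z}$. By Proposition \ref{rigid} the representation of $\cG'_\infty$ over $A$ is invariant under conjugation. The group $1+\gm_A$ is uniquely divisible, so it has no higher cohomology for $\Gal(E/\Q)$. Hence the representation extends uniquely to a representation $\rho_A$ of $\cG_\infty$ lifting $\rho_z$. By uniqueness, $\rho_A\simeq\rho_A^\vee(1)$, and $\rho_A$ specializes to the given deformation over $\widehat\cO_{\cC,z}$. Self-duality and Hensel's lemma give $X_{w,1}X_{w,4}=1$ in $A$.

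Let $\cO(Y_\cC)\subset A$ be generated by the image of $\cO(Z)$ and the traces of $\rho_A$. These traces are integral over $\cO(Z)$, since squares lie in $\cG'_\infty$. Choose $g_1,\dots,g_{16}\in\cG'_\infty$ which give a basis of $\End(\rho_z)$, and let $D\in\cO(Z)$ be their discriminant for the trace form. For $g'\in\cG'_\infty$, the matrix $D\rho_A(g')$ is a combination of the $\rho_A(g_i)$, with coefficients in $\cO(Z)$ that are continuous in $g'$. Applying this to each coset of $\cG'_\infty$, we see that all the traces lie in one finite extension of the fraction field. Hence the domain $\cO(Y_\cC)$ is finite over $\cO(\cB)$. The same formula shows that $T=\Tr\rho_A$ is continuous with values in it. The map $A\to\widehat\cO_{\cC,z}$ carries $\cO(Y_\cC)$ into $\cO(\cC)$.

Use the places $w$ given by our fixed decomposition groups. Let $\cO(Y)\subset\prod_\cC\cO(Y_\cC)$ be the $\cO(\cB)$-algebra generated by the values of $T$, by $F_i^{\pm1}=F_{w,i}^{\pm1}$ for $i=1,2$, and by the $X_{w,1}$ at the $r+1$ Taylor--Wiles primes. It maps to $\cO(\cX)$; let $y_0$ be the image of $\pi_\alpha$. Condition (F1) holds because $X_{w,1}(y_0)=\lambda$ is a simple eigenvalue of $\phi_j$. Condition (F3) and the crystalline part of (F2) follow from Proposition \ref{lgc}. Here self-duality and the sizes of the slopes give $F_{w,3}=F_2^{-1}$ and $F_{w,4}=F_1^{-1}$.

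Let $\ell\in S\setminus\{p\}$. As $\rho_z|_{G_\ell}$ is generic, every class in $\rH^1(G_\ell,\ad\rho_z)$ is unramified. Deformations which are constant on $I_\ell$ are unobstructed. By induction on Artinian quotients, $\rho_A|_{I_\ell}$ is therefore constant. So the generic conductor on $Y_\cC$ is that of $\rho_z$, which divides $N$. This completes (F2).

Finally, a good point $y$ of $Y$ lifts to some $Y_\cC$ and so gives a good point of $Z$. Thus $\rho_y|_{G_E}$ is automorphic. A tangent vector at $y$ relative to $\cB$ gives a deformation of $\rho_y$. By the argument of Proposition \ref{rigid}, applied to $Y$, it is trivial on $\cG'_\infty$, and hence on $\cG_\infty$. So the vector kills the generators of $\cO(Y)$, and it is zero.
\end{proof}

\section{The local ring of $\cE$ at $\pi_\alpha$}\label{sec:final}

Let $Y$ be the family of Theorem \ref{exist}, with local ring $\cR$, and put $\varLambda=\cO_{\cB_0,0}$.

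\subsection{Comparison with the eigenvariety}

\begin{prop}\label{compare}
The map $\cR/(\tau)\to\cT$ is an isomorphism.
\end{prop}

\begin{proof}
It is surjective by (F1). By Theorem \ref{structure} its source is free over $\varLambda$, say of rank $d$. It suffices to show that $\cT$ has generic rank at least $d$.

Shrink $\cB$, and replace $Y$ by a connected component, so that $Y$ is flat over $\cB$ and $y_0$ is its only point above $0$. By Corollary \ref{irr} we can choose a regular weight in $\cB_0$, as close to $0$ as we like, above which all points of $Y$ are good and $\cX$ is flat. By Theorem \ref{exist} the fibre of $Y$ at this weight consists of $d$ distinct geometric points. They have distinct systems $(T,F_1,F_2)$.

Let $y$ be one of them. The representation $\rho_y$ factors through $\cG_0$, and it is automorphic and irreducible over $E$. By soluble descent \cite[Lemma 2.2.2]{BLGGT} it comes from a self-dual cuspidal representation $\Pi$ of $\GL_4$ over $\Q$. The conductor does not increase under specialization, and $\rho_y$ is crystalline, so the conductor of $\Pi$ divides $N$. The parameter of $\Pi_\infty$ is a sum of two distinct irreducible symplectic planes. Hence $\Pi$ is of symplectic type.

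By Arthur's classification and the theory of paramodular newforms \cite{Sc1,RS}, $\Pi$ is the transfer of a holomorphic cusp form of weight $(k_1,k_2)$ and level $K(N)$. The local component of this form at $p$ is an irreducible unramified principal series. So it has a stabilization with $U_0=F_1(y)$ and $U_1=F_1F_2(y)$.

We obtain $d$ distinct points of $\cE$ of the same slope as $\pi_\alpha$. The part of $\cE$ with this slope is finite over a small enough $\cB_0$, and its points above $0$ are separated by Hecke eigenvalues. The eigenvalues of our $d$ points are close to those of $\pi_\alpha$, so these points lie in $\cX$. Thus $\cT$ has generic rank at least $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)} and \textup{(iii)}]
By Theorem \ref{structure} and Proposition \ref{compare}, $\cT$ is free over $\varLambda$ and $\widehat\cT$ has the stated presentation. It is the quotient of the even part of $L[[t,x]]$ by the elements $x_iR_m$. These lie in the square of the maximal ideal of that even part. So $t$ and the $x_ix_m$ with $i\leq m$ form a basis of the cotangent space of $\cT$, which proves (i).

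By Corollary \ref{irr} the reducible locus is defined by the $x_ix_m$. The quotient of $\widehat\cT$ by these elements is $L[[t]]$. They generate their ideal minimally, since they are independent in the cotangent space.
\end{proof}

\subsection{Ramification of the weight map and $p$-adic heights}

We recall the description of the symmetric pairing $\hgt$ by mixed extensions \cite{Ne1}. Let $c$ be a Selmer cocycle. Let $\mathsf E$ be a representation of $G_S$ with graded pieces $\epsilon,V,1$, whose two subextensions are given by $c$ and by its dual.

For $\ell\neq p$ one has $\mathsf E|_{G_\ell}=V\oplus\mathsf E_\ell$, where $\mathsf E_\ell$ is an extension of $1$ by $\epsilon$. At $p$, the representation $\mathsf E$ has $V^+$ as a subobject and $V^-$ as a quotient, and we let $\mathsf E_p$ be the subquotient between them. By Kummer theory each $\mathsf E_\ell$ gives an element of $\Q_\ell^\times\,\widehat\otimes\,L$. Up to a normalizing constant, $\hgt(c,c)$ is the sum of the values on these elements of the id\`ele class character $\log\epsilon$.

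\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
The maximal ideal of $\varLambda$ is $(t,u)$, and $u\in\tm^2$ by Proposition \ref{gens}. So the class of $u$ in the cotangent space of $\cT$ is a quadratic form $\mathsf q(x)$. We must show that $\mathsf q=0$ if and only if $\hgt=0$.

Let $\beta\in L^s$ and $c=\sum\beta_ic_i$. By Theorem \ref{structure} there is a map $\tR\to L[\xi]/(\xi^3)$ with $t,\tau\mapsto0$ and $x_i\mapsto\beta_i\xi$. It sends $u$ to $\mathsf q(\beta)\xi^2$. It sends $v$ to $\xi c$, the block of $\rho$ from $V$ to $w_1$ to some $\xi c'$, and $\rho_{13}$ to some $\xi^2z$. By Proposition \ref{gens} the matrices
\[ \begin{pmatrix}\epsilon&c'&z\\0&V&c\\0&0&1\end{pmatrix} \]
define a representation $\mathsf E$ of $G_S$. Since $\rho$ is symplectic, $c'$ is dual to $c$ up to a non-zero constant.

Let $\ell\neq p$. By Lemma \ref{atell} there is an $I_\ell$-invariant vector with $W$-component $w_3$. After averaging over the grading, its $V$-component is odd in $\xi$. It gives an $I_\ell$-invariant vector of $\mathsf E$ lifting $1$. So $\mathsf E_\ell$ is unramified, and hence split.

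The class of $\mathsf E_p$ is the class $z_p$ of Lemma \ref{atp}, for $\varepsilon=\xi^2$. It lies in $\rH^1_f(G_p,\epsilon)=\Z_p^\times\,\widehat\otimes\,L$, on which the logarithm is injective. So $\hgt(c,c)=0$ if and only if $z_p=0$. By Lemma \ref{atp} this holds if and only if $\mathsf q(\beta)=0$.
\end{proof}

Corollary \ref{maincor} follows, because $\cT$ has dimension $2$ and $\kappa$ is flat at $\pi_\alpha$.

\appendix

\section{Crystalline points in a Zariski closure}

The points in the next lemma are only assumed to be dense in a scheme. They need not be dense in its rigid generic fibre.

\begin{lemma}\label{closure}
Let $A$ be a reduced, $\cO$-flat, complete local Noetherian $\cO$-algebra with finite residue field. Suppose it carries a continuous determinant of dimension $4$ of a profinite group $\Gamma$, and fix a continuous map $G_p\to\Gamma$. Let $U\in A$ and $\Pi\in A[1/pU][X]$, and let $h$ be a fixed set of four integers. Suppose that, at a Zariski dense set $\Xi$ of $\bar\Q_p$-points $x$ of $A[1/pU]$, the representation $\rho_x|_{G_p}$ is crystalline with weights $h$ and Frobenius polynomial $\Pi_x$. Then the same holds at every $\bar\Q_p$-point $y$ of $A[1/pU]$ at which $\rho_y$ is an irreducible representation of $\Gamma$.
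\end{lemma}

\begin{proof}
Replace $A$ by the normalization of an irreducible component through $y$. Remove from $\Xi$ the points where $\rho_x$ is reducible. The algebra $\mathsf R=A[\Gamma]/\ker T$ embeds in $A^{16}$ through the trace form, so it is finite over $A$. Over the irreducible locus it is locally free, with fibres $\End(\rho_x)$.

By density, $\mathsf R$ embeds in $\prod_{x\in\Xi}\End(\rho_x)$. By compactness, each of its finite quotients by an open submodule is a quotient of its image in a finite subproduct. That image, with $G_p$ acting on the left, is a lattice in a crystalline representation with weights in $h$. A limit of subquotients of crystalline representations with weights in a fixed interval is crystalline, with weights in that interval \cite{Be}. So $\rho_x$ is crystalline with bounded weights at every point $x$ of the irreducible locus $\mathfrak U$ of the rigid generic fibre of $A$.

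The space $\mathfrak U$ is Zariski open in a connected normal space, so it is connected. The weights are therefore equal to $h$ on $\mathfrak U$. By \cite[Th\'eor\`eme C]{BeCo}, $\Dcris(\mathsf R)$ is a vector bundle on $\mathfrak U$ whose formation commutes with specialization. Hence the coefficients of the Frobenius polynomial of $\rho_x$ are analytic functions on $\mathfrak U$.

These functions are bounded, by weak admissibility. So they extend to the whole generic fibre, by the Riemann extension theorem for normal spaces \cite[Theorem 1.6]{Lu}. Bounded functions on the generic fibre lie in $A[1/p]$ \cite[Proposition 7.3.6]{dJ}. They agree with the coefficients of $\Pi$ on $\Xi$, and hence everywhere.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[AIP15]{AIP} F. Andreatta, A. Iovita and V. Pilloni, \emph{$p$-adic families of Siegel modular cuspforms}, Ann. of Math. \textbf{181} (2015), 623--697.

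\bibitem[BLGGT14]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

\bibitem[BC09]{BC} J. Bella\"{\i}che and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[Ber04]{Be} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BeCo08]{BeCo} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[BB22]{BB} T. Berger and A. Betina, \emph{On Siegel eigenvarieties at Saito--Kurokawa points}, Ann. Inst. Fourier \textbf{72} (2022); arXiv:1902.05885.

\bibitem[BHS17]{BHS} C. Breuil, E. Hellmann and B. Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. \textbf{367} (2017), 1587--1645.

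\bibitem[BK98]{BK} C. Bushnell and P. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[Che04]{Ch1} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. Reine Angew. Math. \textbf{570} (2004), 143--217.

\bibitem[Che14]{Ch2} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. \textbf{414} (2014), 221--285.

\bibitem[CH26]{CH} C. Clare-Hunt, \emph{$p$-adic rigidity for $\mathrm{GSp}_4$}, arXiv:2607.02815.

\bibitem[dJ95]{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

\bibitem[GT19]{GT} T. Gee and O. Ta\"{\i}bi, \emph{Arthur's multiplicity formula for $\mathbf{GSp}_4$ and restriction to $\mathbf{Sp}_4$}, J. \'Ec. polytech. Math. \textbf{6} (2019), 469--535.

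\bibitem[HU85]{HU} C. Huneke and B. Ulrich, \emph{Divisor class groups and deformations}, Amer. J. Math. \textbf{107} (1985), 1265--1303.

\bibitem[Kat04]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kis03]{Ki} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

\bibitem[Kus95]{Ku} A. Kustin, \emph{Huneke--Ulrich almost complete intersections of Cohen--Macaulay type two}, J. Algebra \textbf{174} (1995), 373--429.

\bibitem[Lab11]{La} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in: On the stabilization of the trace formula, Int. Press, 2011, 429--470.

\bibitem[L\"ut74]{Lu} W. L\"utkebohmert, \emph{Der Satz von Remmert--Stein in der nichtarchimedischen Funktionentheorie}, Math. Z. \textbf{139} (1974), 69--84.

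\bibitem[MTW26]{MTW} M. Manji, F. E. Th{\o}gersen and J.-F. Wu, \emph{Families of symplectic Galois representations over small parabolic eigenvarieties for Siegel cuspforms of genus $2$}, arXiv:2604.18433.

\bibitem[Nek93]{Ne1} J. Nekov\'a\v r, \emph{On $p$-adic height pairings}, Progr. Math. \textbf{108} (1993), 127--202.

\bibitem[Nek06]{Ne2} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[NT23]{NT} J. Newton and J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1912.11265.

\bibitem[Pan22]{Pa} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022), 1031--1169.

\bibitem[Rib77]{Ri} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601} (1977), 17--51.

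\bibitem[RS07]{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\mathrm{GSp}(4)$}, Lecture Notes in Math. \textbf{1918} (2007).

\bibitem[Sch18]{Sc1} R. Schmidt, \emph{Packet structure and paramodular forms}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3085--3112.

\bibitem[Sch20]{Sc2} R. Schmidt, \emph{Paramodular forms in CAP representations of $\mathrm{GSp}(4)$}, Acta Arith. \textbf{194} (2020).

\bibitem[Scho18]{Sch} P. Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 811--863.

\bibitem[SU06]{SU} C. Skinner and E. Urban, \emph{Sur les d\'eformations $p$-adiques de certaines repr\'esentations automorphes}, J. Inst. Math. Jussieu \textbf{5} (2006), 629--698.

\bibitem[Smi16]{Sm} A. Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, preprint (2016).

\bibitem[Tho22]{Th} J. Thorne, \emph{On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2207.04925.

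\bibitem[Whi22]{Wh} D. Whitmore, \emph{The Taylor--Wiles method for reductive groups}, arXiv:2205.05062.

\end{thebibliography}
\end{document}
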